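# Bi-free Fisher information from the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Charlesworth and Skoufranis on bi-free Fisher information under semicircular perturbation. It rests on one lemma, obtained by applying the Leibniz rule to the tensors in the definition of bi-freeness. The same method gives their two theorems on bi-free entropy.

## 1. The theorem

Let $(\mathfrak A,\varphi)$ be a unital C\*-algebra with a state, not assumed tracial or faithful. Write $\langle p,q\rangle=\varphi(q^*p)$, and let $\|\cdot\|$ be the norm of $L^2(\mathfrak A,\varphi)$.

A *family* $F$ is an indexed set of self-adjoint elements, called *letters*, each declared left or right. Words and polynomials in the letters are formal, and are evaluated in $\mathfrak A$ when we take moments or inner products. Let $L^2(F)$ be the closed span of the words. For a word $u$, let $u_\ell$ and $u_r$ be its subwords of left and of right letters.

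Given a *weight* $c:F\to\mathbb C$, define a linear functional on polynomials by
$$
D_c(w)=\sum_{\substack{w=uav\\ a\text{ a left letter}}}c(a)\,\varphi(u_\ell)\,\varphi(u_rv)\;+\sum_{\substack{w=uav\\ a\text{ a right letter}}}c(a)\,\varphi(u_\ell v)\,\varphi(u_r).\tag{1}
$$
A vector $\xi\in L^2(\mathfrak A,\varphi)$ is a *$c$-score* for $F$ if $\langle w,\xi\rangle=D_c(w)$ for every word $w$.

Fix self-adjoint elements $Z=(Z_1,\dots,Z_d)=(X_1,\dots,X_n,Y_1,\dots,Y_m)$, with the $X$'s left and the $Y$'s right. Fix unital \*-subalgebras $B_\ell,B_r$, and let $B$ be the family of their self-adjoint elements, declared left and right respectively.

For the weight on $(B,Z)$ that is $1$ on $Z_i$ and $0$ elsewhere, we write $D_i$ and speak of an *$i$-score*. If an $i$-score exists, its projection $J_i$ onto $L^2(B,Z)$ is the unique $i$-score in that space. This is the *bi-free conjugate variable* of [CS]; the appendix checks that the definitions agree. The *bi-free Fisher information* is
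$$\Phi^*(Z:B)=\sum_i\|J_i\|^2,$$
or $\infty$ if some $J_i$ does not exist.

Let $S_i$ be a centred semicircular letter of variance $1$ on the same side as $Z_i$, with $(B,Z),S_1,\dots,S_d$ bi-free. Put
$$Z(t)=Z+\sqrt t\,S,\qquad h(t)=\Phi^*(Z(t):B),\qquad C^2=\sum_i\varphi(Z_i^2).$$

**Theorem A** ([CS, Theorems 4.5 and 5.15]).

1. For $t>0$, the conjugate variables of $(B,Z(t))$ exist and are $J_i(t)=P_tS_i/\sqrt t$, where $P_t$ is the projection onto $L^2(B,Z(t))$. In particular, $\|J_i(t)\|\le1/\sqrt t$.
2. For $t\ge0$, with $1/0=\infty$,
$$\frac{d^2}{C^2+dt}\le h(t)\le\frac dt.$$
3. The function $h:[0,\infty)\to[0,\infty]$ is nonincreasing and right continuous.
4. If the $Z_i$ are centred semicirculars of equal variance and $B,Z_1,\dots,Z_d$ are bi-free, the lower bound is attained for all $t$. Conversely, if it is attained at $t=0$, then $Z_1,\dots,Z_d$ are bi-free centred semicirculars of equal variance (possibly zero).

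The paper [CS] does not single out one main theorem. Its entropy is built on Theorem A, so we treat that as the main result. Its other three theorems, 3.7, 6.12 and 7.2, are proved in the appendix and in §5.

### Previous proofs

The free case is due to Voiculescu [V98]. The bi-free proof in [CS] has three layers.

- It imports the vanishing of mixed bi-non-crossing cumulants [CNS1, Theorem 4.3.1] and the formula for cumulants of products [CNS2, Theorem 9.1.5].
- By partial Möbius inversion, it extends the vanishing to a last entry that mixes left and right operators. From this it derives the behaviour of conjugate variables under bi-free sums [CS, 2.28–2.30, 4.3, 4.4].
- It then uses the Stam and Cramér–Rao inequalities and a weak compactness argument [CS, 5.7, 5.8, 5.10, 5.12–5.14].

Katsimpas and Skoufranis [KS] give an operator-valued extension, again through cumulants. It is remarked in [CS, §4], without details, that most of Voiculescu's moment proofs can be adapted using Charlesworth's alternating moment theorem [C]. I know of no other proof.

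### What is new

The contribution is the proof. Lemma 2 replaces the first two layers by a direct computation from the definition of bi-freeness. It needs no partitions, cumulants or alternating moment condition. Monotonicity then follows by projection. Right continuity follows because $h$ is also a supremum of polynomials in $\sqrt t$. Neither the Stam inequality nor weak compactness is needed.

The proof also does without two hypotheses of [CS]: the absence of algebraic relations, and $B_\ell=B_r=\mathbb C$ in the converse in part 4.

Projecting a semicircular and applying Cauchy–Schwarz are ideas from [V98] and [CS]. Working with formal polynomials follows [MSW]. Extending a derivation by zero to a free product of algebras is standard. Our observation is that the same formula works for bi-free difference quotients, although they are not derivations.

## 2. Preliminaries

### Bi-freeness

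A *model* of $F$ is a vector space $V$ on which the letters act linearly, with a vector $\Omega$ and a functional $\omega$ such that $\omega(w\Omega)=\varphi(w)$ for all words $w$. Put $V^\circ=\ker\omega$. In the *word model*, $V$ is the space of formal polynomials, $\Omega=1$, $\omega=\varphi$, and every letter, left or right, acts by $w\mapsto aw$.

The *free product* of models $V_k$ of families $F_k$ is
$$V=\mathbb C\Omega\oplus\bigoplus_{s\ge1}\ \bigoplus_{k_1\ne k_2,\ \dots,\ k_{s-1}\ne k_s}V_{k_1}^\circ\otimes\dots\otimes V_{k_s}^\circ,$$
with $\omega$ the coefficient of $\Omega$. We write these elementary tensors as *strings* $p_1\cdots p_s$ and denote concatenation by a dot. The distinguished vector of each $V_k$ is identified with the empty string $\Omega$, so $V_k\subset V$. For $a\in F_k$ and $p\in V_k$, set
$$
\begin{aligned}
a(p\cdot\eta)&=(ap)\cdot\eta&&\text{if $a$ is left and the string $\eta$ does not begin in }V_k^\circ,\\
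a(\eta\cdot p)&=\eta\cdot(ap)&&\text{if $a$ is right and the string $\eta$ does not end in }V_k^\circ.
\end{aligned}
$$
The families are *bi-free* if $V$ is a model of their disjoint union.

We use only the basic properties of this definition [V14, Propositions 2.9, 2.13, 2.15]. It does not depend on the chosen models, so the individual laws determine the joint law. It is preserved by grouping families together. For families all on one side, it is freeness. Further bi-free semicirculars can always be adjoined by taking a Hilbert space free product.

### Two properties of scores

**Substitution.** Formula (1) is multilinear in the letters. Form a new family by taking real linear combinations of same-side letters, and combine their weights in the same way. Then a score for the old family is a score for the new one.

**Duality.** With $p$ ranging over polynomials in $(B,Z)$,
$$\Phi^*(Z:B)=\sum_i\sup_p\big(2\operatorname{Re}D_i(p)-\|p\|^2\big).\tag{2}$$
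Indeed, if $J_i$ exists, the bracket equals $\|J_i\|^2-\|J_i-p\|^2$. Conversely, if the $i$th supremum is $K<\infty$, scaling $p$ gives $|D_i(p)|^2\le K\|p\|^2$, and $J_i$ exists by the Riesz theorem. In particular, $\Phi^*$ depends only on the law.

## 3. The key lemma

A *cut* of weight $c$ on a model $V$ is a linear map $\nabla:V\to V\otimes V$ such that $\nabla\Omega=0$ and
$$
\nabla(a\eta)=
\begin{cases}
(a\otimes1)\nabla\eta+c(a)\,\Omega\otimes\eta,&a\text{ left},\\
(1\otimes a)\nabla\eta+c(a)\,\eta\otimes\Omega,&a\text{ right}.
\end{cases}\tag{3}
$$
The word model has a cut of every weight, since there (3) is a recursive definition.

**Lemma 1.** Every cut satisfies $(\omega\otimes\omega)\nabla(w\Omega)=D_c(w)$.

*Proof.* Iterate (3). A factorization $w=uav$ contributes $c(a)\,u_\ell\Omega\otimes u_rv\Omega$ if $a$ is left, and $c(a)\,u_\ell v\Omega\otimes u_r\Omega$ if $a$ is right. ∎

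**Lemma 2.** Let $F_1,F_2$ be bi-free, and let $\xi\in L^2(F_1)$ be a $c$-score for $F_1$. Extend $c$ by zero on $F_2$. Then $\xi$ is a $c$-score for $F_1\sqcup F_2$.

*Proof.* Let $V$ be the free product of the word models $V_1,V_2$. Take their cuts $\nabla$, the one on $V_2$ being zero. Extend them to $V$ by the Leibniz rule
$$\nabla(p_1\cdots p_s)=\sum_jp_1\cdots p_{j-1}\cdot(\nabla p_j)\cdot p_{j+1}\cdots p_s,$$
where $\eta\cdot(p\otimes q)\cdot\eta'$ means $(\eta\cdot p)\otimes(q\cdot\eta')$.

*The extension is a cut.* Let $a\in F_k$ be left. The space $V$ is spanned by the vectors $p\cdot\eta$, where $p\in V_k$ and $\eta$ is a string not beginning in $V_k^\circ$. For these,
$$\nabla(p\cdot\eta)=(\nabla p)\cdot\eta+p\cdot\nabla\eta.$$
The first legs of $\nabla\eta$ do not begin in $V_k^\circ$ either, so $(a\otimes1)(p\cdot\nabla\eta)=(ap)\cdot\nabla\eta$. Therefore
$$
\nabla\big((ap)\cdot\eta\big)-(a\otimes1)\nabla(p\cdot\eta)
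=\big(\nabla(ap)-(a\otimes1)\nabla p\big)\cdot\eta
=c(a)\,\Omega\otimes(p\cdot\eta).
$$
This is (3) for left letters. The mirror computation on $\eta\cdot p$ gives (3) for right letters.

*Only the $V_1$ component matters.* Write $V=V_1\oplus N$, where $N$ is spanned by the strings having a factor in $V_2^\circ$. Such a factor survives the action of $F_1$, and it survives in every nonzero term of the Leibniz rule. So $N$ is invariant under $F_1$, and both $\omega$ and $(\omega\otimes\omega)\nabla$ vanish on $N$.

Given a word $w$ in $F_1\sqcup F_2$, let $p$ be the $V_1$ component of $w\Omega$. For every polynomial $q$ in $F_1$,
$$\langle w,q\rangle=\omega(q^*w\Omega)=\omega(q^*p)=\langle p,q\rangle.$$
Letting $q\to\xi$ and using Lemma 1 twice, we get
$$\langle w,\xi\rangle=\langle p,\xi\rangle=D_c(p)=(\omega\otimes\omega)\nabla p=(\omega\otimes\omega)\nabla(w\Omega)=D_c(w).\qquad∎$$

## 4. Proof of Theorem A

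**Part 1.** The Catalan recursion for semicircular moments,
$$\varphi(S_i^{k+1})=\sum_{j=0}^{k-1}\varphi(S_i^j)\,\varphi(S_i^{k-1-j}),$$
says that $S_i$ is a score of weight $1$ for the one-letter family $S_i$. By Lemma 2, it is a score for $(B,Z,S)$, with weight $0$ on all other letters. By substitution,
$$S_i/\sqrt t\ \text{ is an $i$-score for }(B,Z(t)).\tag{4}$$
Now apply $P_t$.

**Part 2.** The upper bound follows from part 1. The score equation for $S_i$ gives $\langle Z_i,S_i\rangle=0$, so $\sum_i\|Z_i(t)\|^2=C^2+dt$. If $h(t)<\infty$, then $\langle Z_i(t),J_i(t)\rangle=1$ by (1). Summing over $i$ and applying Cauchy–Schwarz gives $d^2\le(C^2+dt)\,h(t)$.

**Part 3.** Adjoin a second tuple $\tilde S$ like $S$, bi-free from $(B,Z,S)$. The sum $\sqrt t\,S_i+\sqrt s\,\tilde S_i$ of free semicirculars is semicircular of variance $t+s$. Hence
$$(B,\ Z(t)+\sqrt s\,\tilde S)\ \text{ has the law of }\ (B,\ Z(t+s)).\tag{5}$$
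If $h(t)<\infty$, Lemma 2 and substitution show that $J_i(t)$ is an $i$-score for the family on the left. Projection does not increase norms, so $h(t+s)\le h(t)$.

For a fixed formal polynomial $p$, the bracket in (2), evaluated for $Z(t)$, is a polynomial in $\sqrt t$. Thus $h$ is lower semicontinuous. A nonincreasing lower semicontinuous function is right continuous.

**Part 4.** Put $v=C^2/d$. For the zero tuple, the two bounds in part 2 coincide, so $\Phi^*(\sqrt t\,S:B)=d/t$. Under the first hypothesis, $(B,Z)$ has the law of $(B,\sqrt v\,S)$. Then (5) gives $h(t)=d/(v+t)$, which is the lower bound.

Conversely, suppose $h(0)=d/v$. We show that $Z$ has the law of $\sqrt v\,S$. If $v=0$, all moments of positive degree vanish. If $v>0$, then
$$\sum_i\|vJ_i-Z_i\|^2=v^2h(0)-2vd+C^2=0.$$
So $\varphi(Z_iw)=\langle w,Z_i\rangle=vD_i(w)$ for every word $w$ in $Z$. The right side involves only shorter moments, so this recursion determines the law of $Z$. By (4) for the zero tuple, $\sqrt v\,S$ satisfies the same recursion. ∎

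## 5. The entropy theorems

Take $B_\ell=B_r=\mathbb C$ and omit $B$. Following [CS], define
$$
\chi^*(Z)=\frac d2\log(2\pi e)+\frac12\int_0^\infty\Big(\frac d{1+t}-h(t)\Big)\,\mathrm dt,\qquad
\delta^*(Z)=d+\limsup_{\varepsilon\downarrow0}\frac{\chi^*(Z(\varepsilon))}{|\log\sqrt\varepsilon|}.
$$
By Theorem A, the integral exists in $[-\infty,\infty)$. When all letters are left, $\chi^*$ is Voiculescu's non-microstates free entropy. Each of the next two proofs comes down to recognizing a familiar map as a cut.

**Theorem B** ([CS, Theorem 6.12]). Suppose the $X$'s commute with the $Y$'s. Let $Z'=(X',Y')$ be a self-adjoint tuple in a tracial C\*-probability space $(\mathcal A,\tau)$ such that
$$\varphi(X_{i_1}\cdots X_{i_k}Y_{j_1}\cdots Y_{j_l})=\tau(X'_{i_1}\cdots X'_{i_k}Y'_{j_l}\cdots Y'_{j_1})$$
for all $k,l\ge0$ and all indices. Then the free entropy of $Z'$ is at most the bi-free entropy of $Z$.

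*Proof.* Let $S_1',\dots,S_d'$ be standard semicirculars. Let $\mathcal M$ be the algebraic free product of $\mathcal A$ and the algebras $\mathbb C[S_i']$, with the free product trace $\tau$. Let $Z_i$ and $S_i$ act by multiplication by $Z'_i$ and $S'_i$, on the left if $i\le n$ and on the right if $i>n$.

By hypothesis $(\mathcal A,1,\tau)$ is a model of $Z$, and $\mathbb C[S'_i]$ is a model of $S_i$. The free product of these models is $(\mathcal M,1,\tau)$, strings being alternating products of centred elements. So $\mathcal M$ is a model of $(Z,S)$.

Consider $\mathbb C\langle z_1,\dots,z_d\rangle$, with $\Omega=1$ and $\omega(q)=\tau(q(Z'(t)))$, where $Z'(t)=Z'+\sqrt t\,S'$. By the previous paragraph, it is a model of $Z(t)$ when $z_i$ multiplies on the side of $Z_i$. It is also a model of the all-left family $Z'(t)$ when every $z_i$ multiplies on the left. In both models, the Leibniz rule says that the free difference quotient
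$$\partial_iw=\sum_{w=uz_iv}u\otimes v$$
is a cut for the $i$th weight.

For a polynomial $p$ in $Z(t)$, compute $p'=p\Omega$ in the first model and regard it as a polynomial in $Z'(t)$. Lemma 1 gives $D_i^{Z(t)}(p)=D_i^{Z'(t)}(p')$. Also $\|p\|^2=\omega(p^*p\Omega)=\|p'\|^2$, because left and right multiplications by self-adjoint elements are symmetric for the inner product of a trace. By (2), $\Phi^*(Z(t))\le\Phi^*(Z'(t))$. Integrate in $t$. ∎

**Theorem C** ([CS, Example 6.4 and Theorem 7.2]). Let $Z$ have a centred bi-free central limit distribution with covariance $A_{ij}=\varphi(Z_iZ_j)$. Then
$$\chi^*(Z)=\tfrac d2\log(2\pi e)+\tfrac12\log\det A,\qquad\delta^*(Z)=\operatorname{rank}A.$$

*Proof.* We use Voiculescu's description of these distributions [V14, Theorem 7.4]. Choose vectors $f_j$ with $\langle f_j,f_i\rangle=A_{ij}$. Then the algebraic full Fock space, with its vacuum, is a model of $Z$. The letter $Z_j$ acts as creation plus annihilation of $f_j$, on its own side.

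Fix $i$ and consider the gradient (compare [BS])
$$\nabla(g_1\cdots g_s)=\sum_k\langle g_k,f_i\rangle\,(g_1\cdots g_{k-1})\otimes(g_{k+1}\cdots g_s).$$
Creating $f_j$ produces one new term, namely $A_{ij}\,\Omega\otimes\eta$ on the left or $A_{ij}\,\eta\otimes\Omega$ on the right. Annihilation passes through $\nabla$ to the corresponding leg, since it kills $\Omega$. So $\nabla$ is a cut of weight $c(Z_j)=A_{ij}$. Moreover,
$$(\omega\otimes\omega)\nabla\eta=\langle\eta,f_i\rangle=\omega(Z_i\eta).$$
By Lemma 1, $Z_i$ is a $c$-score for $Z$. By Lemma 2 and substitution, it is a score for $Z(t)$ with the same weights. Adding $t$ times the score in (4), we obtain, for words $w$ in $Z(t)$,
$$\langle w,Z_i(t)\rangle=\sum_j(A+tI)_{ij}\,D_j(w).$$

For $t>0$, put $M=(A+tI)^{-1}$. Then $J_i(t)=\sum_j\overline{M_{ij}}\,Z_j(t)$. Since $\langle Z_j(t),J_i(t)\rangle=\delta_{ij}$, we have $\|J_i(t)\|^2=M_{ii}$. Hence $h(t)=\operatorname{Tr}(A+tI)^{-1}$.

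Now use (5) and $\int_0^\infty\big(\frac1{1+t}-\frac1{\lambda+t}\big)\,\mathrm dt=\log\lambda$. For $\varepsilon\ge0$ they give
$$\chi^*(Z(\varepsilon))=\tfrac d2\log(2\pi e)+\tfrac12\log\det(A+\varepsilon I).$$
As $\varepsilon\downarrow0$, this equals $-(d-\operatorname{rank}A)\,|\log\sqrt\varepsilon|+O(1)$. ∎

## Appendix: agreement with the definitions in [CS]

This appendix only translates definitions. The proofs above do not use it.

**Cumulants.** Given letters $a_1,\dots,a_k$ and a vector $\xi\in L^2(B,Z)$, order the positions as follows: left letters in increasing order, then $\xi$, then right letters in decreasing order. Cumulants are defined recursively by writing each moment, including $\langle a_1\cdots a_k\xi,1\rangle$, as a sum of products of cumulants over the partitions that are non-crossing in this order.

Definition 2.16 of [CS] requires $\kappa(Z_i,\xi)=1$ and the vanishing of every other cumulant ending in $\xi$. As in [CS, Corollary 2.15 and Remark 2.19], $Z_i$ is understood to occur only as an entry by itself. The other entries may be polynomials in same-side letters of weight $0$. Treating these as new letters of weight $0$ does not change (1).

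Under this condition, only partitions that pair $\xi$ with an occurrence of $Z_i$ contribute. If $Z_i$ is left and $w=uZ_iv$, that pair separates $v_\ell$ from $uv_r$. Summing over the partitions of these two parts gives
$$\langle w\xi,1\rangle=\sum_{w=uZ_iv}\varphi(uv_r)\,\varphi(v_\ell).$$
Conversely, these moments force the stated cumulants, by induction on length. Replacing $w$ by $w^*$ and taking complex conjugates turns the formula into $\langle w,\xi\rangle=D_i(w)$. The right case is symmetric.

**Adjoints.** By the expansion in Lemma 1, the flipped difference quotient $\hat\partial_i$ of [CS, Definitions 3.1 and 3.4] is the cut of the word model, with its legs exchanged when $Z_i$ is right. Thus $D_i(w)=\langle\hat\partial_iw,1\otimes1\rangle$. The score equation for $\xi\in L^2(B,Z)$ therefore says exactly that $1\otimes1\in\operatorname{dom}\hat\partial_i^*$ and $\hat\partial_i^*(1\otimes1)=\xi$. This proves [CS, Theorem 3.7].

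## References

- [BS] P. Biane and R. Speicher, *Stochastic calculus with respect to free Brownian motion and analysis on Wigner space*, Probab. Theory Related Fields 112 (1998).
- [C] I. Charlesworth, *An alternating moment condition for bi-freeness*, arXiv:1611.01262.
- [CNS1] I. Charlesworth, B. Nelson and P. Skoufranis, *On two-faced families of non-commutative random variables*, Canad. J. Math. 67 (2015); arXiv:1403.4907.
- [CNS2] I. Charlesworth, B. Nelson and P. Skoufranis, *Combinatorics of bi-freeness with amalgamation*, Comm. Math. Phys. 338 (2015); arXiv:1408.3251.
- [CS] I. Charlesworth and P. Skoufranis, *Analogues of entropy in bi-free probability theory: non-microstate*, arXiv:1902.03873. Numbering follows the arXiv version.
- [KS] G. Katsimpas and P. Skoufranis, *Bi-free entropy with respect to completely positive maps*, Canad. J. Math.; arXiv:2106.13114.
- [MSW] T. Mai, R. Speicher and M. Weber, *Absence of algebraic relations and of zero divisors under the assumption of finite non-microstates free Fisher information*, arXiv:1407.5715.
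- [V98] D. Voiculescu, *The analogues of entropy and of Fisher's information measure in free probability theory, V: Noncommutative Hilbert transforms*, Invent. Math. 132 (1998).
- [V14] D. Voiculescu, *Free probability for pairs of faces I*, Comm. Math. Phys. 332 (2014); arXiv:1306.6082.
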